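\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rW}{{}^rW}
\newcommand{\rY}{{}^rY}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\title[Admissibility and the limiting grading]{Admissibility and the limiting grading of a variation of mixed Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaplan and Pearlstein showed that a variation of mixed Hodge structure on the punctured disk is admissible exactly when Deligne's grading of its weight filtration extends across the puncture, provided that the graded variation is constant or the limiting data are real. We give a short proof which covers both cases at once, shows that neither proviso is needed, and recovers their description of the monodromy.
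\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\V\to\Delta^*$ is a real variation of graded-polarizable mixed Hodge structure with unipotent monodromy, weight filtration $W$ and monodromy logarithm $N$. If $\V$ is pure, Schmid's theorems \cite{S} provide it with a limiting mixed Hodge structure. In general the extension data may degenerate badly. Following Steenbrink and Zucker \cite{SZ}, one calls $\V$ \emph{admissible} if it has both a limiting Hodge filtration $F_\infty$ and a relative weight filtration $\rW=\rW(N,W)$. The pair $(F_\infty,\rW)$ is then a mixed Hodge structure.

Kaplan and Pearlstein \cite{KP} proposed to detect admissibility by a single limit. A mixed Hodge structure $(F,W)$ on $V=V_\R\otimes\C$ has a unique, functorial bigrading \cite{D}, \cite{CKS} such that $F^p=\bigoplus_{a\ge p}I^{a,b}$, $W_k=\bigoplus_{a+b\le k}I^{a,b}$ and
\begin{equation}\label{conj}
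\overline{I^{p,q}}\equiv I^{q,p}\mod \bigoplus_{a<q,\,b<p}I^{a,b}.
\end{equation}
Let $Y_{(F,W)}$ act on $I^{p,q}$ as $p+q$. The structure is \emph{split} if $\overline{I^{p,q}}=I^{q,p}$ for all $p,q$; by \eqref{conj}, this holds if and only if $Y_{(F,W)}$ is real. Fiber by fiber, the operators $Y_{(F,W)}$ form a smooth grading $\Y$ of the weight filtration of $\V$. The proposed condition is that $\Y$ extend continuously to the canonical extension $\tilde\V\to\Delta$. We write $Y_\infty$ for its value at the origin.

\begin{mainthm}\label{I}
$\V$ is admissible if and only if $\Y$ extends continuously to $\tilde\V$.
\end{mainthm}

When the graded variation is constant, this is Theorem I of \cite{KP}. For the other cases treated there, fix a coordinate on $\Delta$, and call an admissible variation \emph{split} if $(F_\infty,\rW)$ is split.

\begin{mainthm}\label{II}
$\V$ is admissible and split if and only if
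\begin{enumerate}
\item[(a)] $\Y$ extends continuously to $\tilde\V$ and $Y_\infty$ is real, and
\item[(b)] every graded variation $\Gr^W_k\V$ is split.
\end{enumerate}
\end{mainthm}

This is Theorem III of \cite{KP}. It includes their Theorem II, since a nilpotent orbit $e^{zN}.F$ defines a variation over a small punctured disk.

The last result concerns the monodromy. Let $n_-,h,n_+$ be the standard basis of $sl_2(\C)$, with $[h,n_\pm]=\pm2n_\pm$ and $[n_+,n_-]=h$. The limiting mixed Hodge structure $(F_\infty\Gr^W_k,M)$ of $\Gr^W_k\V$ determines a representation $\rho_k$ on $\Gr^W_k$, with
\[
\rho_k(n_-)=\Gr^W_k(N),\qquad \rho_k(h)=Y_{(F_\infty\Gr^W_k,\,M)}-k .
\]
For a constant or split graded variation this is the representation of the $SL_2$ Orbit Theorem, as used in \cite[\S4]{KP}. Let $\rho$ be the sum of the $\rho_k$, carried to $V$ by the isomorphism $\Gr^W\cong V$ that $Y_\infty$ defines.

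\begin{mainthm}\label{III}
Let $\V$ be admissible, and write $N=\sum_{k\ge0}N_{-k}$ with $[Y_\infty,N_{-k}]=-kN_{-k}$. Then $N_0=\rho(n_-)$, $N_{-1}=0$, and
\[
[\rho(h),N_{-k}]=(k-2)N_{-k},\qquad [\rho(n_+),N_{-k}]=0\qquad (k\ge2).
\]
\end{mainthm}

In the constant and split cases this is Theorem IV of \cite{KP}.

Whether the reality assumption can be removed was left open in \cite{KP}. Pearlstein \cite[Theorem 4.15]{P} later showed that $Y_\infty$ exists for two further classes of admissible variations with short weight filtration, using an $SL_2$ orbit theorem for those classes. Kato, Nakayama and Usui \cite{KNU} and Brosnan and Pearlstein \cite{BP} proved convergence theorems, in several variables, for a different grading, which is real. These results all assume admissibility. To our knowledge, the only earlier proof that the existence of $Y_\infty$ implies admissibility is the one in \cite{KP}, under the restrictions above.

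The proofs in \cite{KP} use a Campbell--Baker--Hausdorff factorization, an induction on the coefficients of a Laurent series, a calculation of the matrix entries of $\sin(N)/N$, and two theorems of Deligne on gradings. Variations are then reduced to nilpotent orbits. We need none of these steps. We quote only the existence of limiting mixed Hodge structures (Theorem \ref{known}), which is also the starting point of \cite{KP}.

Here is an outline. Let $P(s)$ be the operator that acts as $p$ on the space $I^{p,q}$ of the fiber over $s$, written in a frame of $\tilde\V$. We follow $P(s)$ along with $\Y$.

For an admissible variation (\S3), we rescale by the corresponding operator $P$ of the limiting mixed Hodge structure. The error terms preserve $F_\infty$, so undoing the rescaling does not enlarge them, and both $\Y$ and $P(s)$ converge.

Conversely (\S4), if $\Y$ converges then so does the whole bigrading, by the pure case of \S3. Certain sums of the $I^{p,q}$ depend only on $\bar F$ and $W$. Asymptotically they move along orbits of $e^{tN}$, so their limits are $N$-invariant. This forces $[P_\infty,N]=-N$ for $P_\infty=\lim P(s)$, and $P_\infty+\bar P_\infty$ then defines the relative weight filtration. Theorems \ref{II} and \ref{III} follow in \S5 from one commutator identity.

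Several ingredients are borrowed. The bigrading attached to opposed filtrations is Deligne's \cite[\S1.2]{D}, and the filtration $\Psi$ below is used as an opposite to the Hodge filtration in \cite{FP}. Lemma \ref{opp} is a form of \cite[Lemma 3.12]{CKS}. The limits in \S4 are analogues of the naive limit filtration of \cite{KeP} and \cite{HP}. Rescaling to absorb exponentially small terms is standard, and is done in \cite[\S5]{KP} with real gradings; the change here is to use the operator $P$, which need not be real. The highest weight property and the reality statement proved in \S5 were discovered by Deligne for an algebraically defined grading; see the final remark.

\section{Preliminaries}

All filtrations are finite. We write $GL(V)^W$ for the stabilizer of $W$. A dot denotes its action on subspaces and filtrations, and its action by conjugation on $\End(V)$. A \emph{grading} of $W$ is an endomorphism $Y$ with $(Y-k)W_k\subseteq W_{k-1}$ for all $k$. Thus a limit of gradings is a grading.

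Let $s=e^{2\pi iz}$ be the coordinate on $\Delta^*$, with $z=x+iy$. The variation is given by a holomorphic family of filtrations $F(z)$ of $V$ such that
\[
F(z+1)=e^N.F(z),\qquad \tfrac{d}{dz}F^p(z)\subseteq F^{p-1}(z),
\]
where $N$ is real, nilpotent and preserves $W$. The sections $e^{zN}v$, $v\in V$, trivialize $\tilde\V$. In this frame the Hodge filtration, the bigrading and $\Y$ become
\[
\psi(s)=e^{-zN}.F(z),\qquad I^{p,q}(s)=e^{-zN}.I^{p,q}_{(F(z),W)},\qquad Y(s)=e^{-zN}.Y_{(F(z),W)} .
\]
So $\Y$ extends continuously if and only if $Y_\infty=\lim_{s\to0}Y(s)$ exists. As above, $P(s)$ acts as $p$ on $I^{p,q}(s)$.

The two conditions for admissibility are the following.
\begin{enumerate}
\item The limit $F_\infty=\lim_{s\to0}\psi(s)$ exists, and $\dim F_\infty^p\Gr^W_k=\dim F^p(z)\Gr^W_k$ for all $p,k$.
\item There is an increasing filtration $\rW$ with $N(\rW_m)\subseteq\rW_{m-2}$ which induces on each $\Gr^W_k$ the monodromy filtration $M$ centered at $k$.
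\end{enumerate}
Here $M$ is characterized by $NM_m\subseteq M_{m-2}$ and $N^\ell:\Gr^M_{k+\ell}\cong\Gr^M_{k-\ell}$ for $\ell\ge0$.

\begin{theorem}\label{known}
\textup{(a) (Schmid \cite[(4.9), (6.16)]{S}.)} If $\V$ is pure, then \textup{(1)} holds and $(F_\infty,M)$ is a mixed Hodge structure. In particular, pure variations are admissible.

\textup{(b) (Deligne \cite[Appendix]{SZ}.)} If $\V$ is admissible, then $(F_\infty,\rW)$ is a mixed Hodge structure, each $W_k$ is a mixed Hodge substructure, and $N$ is a morphism of type $(-1,-1)$.
\end{theorem}

The next lemma is standard.

\begin{lemma}\label{local}
If \textup{(1)} holds, then near $s=0$ we have $\psi(s)=g(s).F_\infty$, where $g$ is holomorphic with values in $GL(V)^W$ and $g(0)=1$. Moreover, $NF_\infty^p\subseteq F_\infty^{p-1}$.
\end{lemma}

\begin{proof}
The filtrations with given numbers $\dim F^p\Gr^W_k$ form a complex manifold, homogeneous under $GL(V)^W$. By (1), $\psi$ extends to a holomorphic map from $\Delta$ to this manifold, and we take for $g$ a local lift. For $v\in F^p_\infty$, differentiating $e^{zN}g(s)v$ gives $(Ng(s)+2\pi is\,g'(s))v\in\psi^{p-1}(s)$. Now let $s\to0$.
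\end{proof}

We will move $F$ and $\bar F$ by elements of $GL(V)^W$ which are not real, so we treat the two filtrations as independent. Call decreasing filtrations $F$ and $G$ \emph{opposed} if
\[
\Gr^W_k=F^p\Gr^W_k\oplus G^{k-p+1}\Gr^W_k\qquad\text{for all }p,k.
\]
For any $F$ and $G$, put
\begin{equation}\label{def}
\begin{gathered}
\Psi_p(G)=\sum_k G^{k-p}\cap W_k,\qquad
A^{p,q}(G)=(G^q\cap W_{p+q})+\Psi_{p-1}(G),\\
I^{p,q}(F,G)=F^p\cap A^{p,q}(G).
\end{gathered}
\end{equation}
These constructions are equivariant under $GL(V)^W$. Note that $A^{p,q}$ does not involve $F$.

\begin{lemma}\label{bigr}
Let $F$ and $G$ be opposed.
\begin{enumerate}
\item[(a)] The spaces $I^{p,q}=I^{p,q}(F,G)$ form a bigrading of $V$, and
\[
F^p=\bigoplus_{a\ge p}I^{a,b},\quad W_k=\bigoplus_{a+b\le k}I^{a,b},\quad
\Psi_p=\bigoplus_{a\le p}I^{a,b},\quad A^{p,q}=I^{p,q}\oplus\Psi_{p-1}.
\]
\item[(b)] $I^{p,q}(F,\gamma.G)\to I^{p,q}(F,G)$ as $\gamma\to1$ in $GL(V)^W$.
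\item[(c)] If $(F,W)$ is a mixed Hodge structure, then $I^{p,q}(F,\bar F)=I^{p,q}_{(F,W)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two filtrations are split by a common bigrading, so we may write $G^q=\bigoplus_{b\ge q}C^{a,b}$ and $W_k=\bigoplus_{a+b\le k}C^{a,b}$. Then
\[
\Psi_p=\bigoplus_{a\le p}C^{a,b},\qquad A^{p,q}=C^{p,q}\oplus\Psi_{p-1}.
\]
In particular, $\Psi_{p-1}$ induces $G^{k-p+1}\Gr^W_k$ on $\Gr^W_k$. Since $F$ and $G$ are opposed, induction on $k$ gives $W_k=(F^p\cap W_k)\oplus(\Psi_{p-1}\cap W_k)$.

Let $u\in\End(V)$ act on $C^{p,q}$ as the projection to $F^p$ along $\Psi_{p-1}$. Then $u$ preserves $W$, and $(u-1)\Psi_p\subseteq\Psi_{p-1}$. Hence $u$ is invertible and stabilizes every $W_k$, $\Psi_p$ and $A^{p,q}$, and $uC^{p,q}=F^p\cap A^{p,q}$. This proves (a), except for the formula for $F^p$. There the right side is contained in the left, and both are complements to $\Psi_{p-1}$.

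Part (b) holds because $F^p+A^{p,q}=V$, so that the intersection in \eqref{def} is transverse. For (c), take $C^{p,q}=\overline{I^{q,p}_{(F,W)}}$. The conjugate of \eqref{conj} gives $I^{p,q}_{(F,W)}\subseteq F^p\cap A^{p,q}$. Equality follows since both sides are bigradings of $V$.
\end{proof}

We write $P(F,G)$, $Q(F,G)$ and $Y(F,G)$ for the operators that act on $I^{p,q}(F,G)$ as $p$, $q$ and $p+q$. All three preserve $F$.

\section{Admissible Variations}

Let $\V$ be admissible and put $F=F_\infty$. Let $J^{p,q}$ be the bigrading of $(F,\rW)$, and let $P$ and $Q$ act on $J^{p,q}$ as $p$ and $q$. By Theorem \ref{known}(b) and functoriality, $P$ and $Q$ preserve $W$, they induce the corresponding operators of the graded variations, and
\[
[P,N]=[Q,N]=-N .
\]
Define
\[
G^q=\bigoplus_{b\ge q}J^{a,b},\qquad K=e^N.G .
\]
We will see that, after rescaling, the pair $(F(z),\overline{F(z)})$ tends to $(F,K)$.

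\begin{lemma}\label{opp}
$F$ and $K$ are opposed.
\end{lemma}

\begin{proof}
We work on $\Gr^W_k$, with the induced bigrading. By (2), $N^\ell$ maps the $\ell$-eigenspace of $P+Q-k$ isomorphically onto the $(-\ell)$-eigenspace. So there is a unique $sl_2$-triple $(N,P+Q-k,N^+)$; this is the representation $\rho_k$. The operator $P-Q$ commutes with the first two members of the triple, hence with the third. Thus $N^+$ has type $(1,1)$, and it preserves $F$ and $G$.

The Weyl element $w=e^{-N^+}e^Ne^{-N^+}$ commutes with $P-Q$ and changes the sign of $P+Q-k$. It therefore maps $J^{a,b}$ onto $J^{k-b,k-a}$, and $w.G^{k-p+1}=\bigoplus_{a<p}J^{a,b}$ is a complement to $F^p$. Now apply $e^{N^+}$, which fixes $F$ and takes $w.G$ to $e^N.G$.
\end{proof}

Let $I_1^{p,q}$, $P_1$, $Q_1$, $Y_1$ be the bigrading and the operators of the pair $(F,K)$, and put
\[
X=P-P_1 .
\]

\begin{lemma}\label{X}
$Y_1$ commutes with $P$, $Q$ and $X$, and $[P,X]=[Q,X]=X$.
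\end{lemma}

\begin{proof}
On $I_1^{p,q}$ we have $X=P-p$, so $XI_1^{p,q}\subseteq F^{p+1}$. The operator $e^{-N}.P=P-N$ maps $G^q$ into $G^{q-1}$, so $PK^q\subseteq K^{q-1}$. Since $P$ also preserves $W$, \eqref{def} shows that $P-p$ maps $A^{p,q}(K)$ into $A^{p+1,q-1}(K)$. Therefore
\[
XI_1^{p,q}\subseteq F^{p+1}\cap A^{p+1,q-1}(K)=I_1^{p+1,q-1}.
\]
This says that $[Y_1,X]=0$ and $[P_1,X]=X$. As $P=P_1+X$, we get $[Y_1,P]=0$ and $[P,X]=X$. Finally, $P-Q$ preserves $F$, $K$ and $W$, hence every $I_1^{p,q}$. So it commutes with $Y_1$, $P_1$ and $X$, which gives the assertions about $Q$.
\end{proof}

\begin{theorem}\label{direct}
If $\V$ is admissible, then $Y(s)\to Y_1$ and $P(s)\to P$ as $s\to0$.
\end{theorem}

\begin{proof}
Let $\pi^{p,q}$ be the projections of the bigrading $J$, and put $u=\sum\overline{\pi^{q,p}}\,\pi^{p,q}$. This operator preserves $W$. By \eqref{conj}, $u-1$ strictly lowers the eigenvalues of $P$, and $uJ^{p,q}=\overline{J^{q,p}}$. Thus $\bar F=u.G$.

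Put $t=\bar z-z=-2iy$, and let $g=g(s)$ be as in Lemma \ref{local}. The operator $t^P$, which is $t^p$ on $J^{p,q}$, fixes $F$, $G$ and $W$, and $t^Pe^{tN}t^{-P}=e^N$. By Lemma \ref{bigr}(c) and equivariance,
\begin{equation}\label{rescale}
Y(s)=Y(g.F,\ e^{tN}\bar g.\bar F)=g\,t^{-P}.Y(F,K_s),
\end{equation}
and likewise $P(s)=g\,t^{-P}.P(F,K_s)$, where
\[
K_s=(t^Pg^{-1}t^{-P})\;e^N\;(t^P\bar g\,t^{-P})\,(t^Pu\,t^{-P}).G .
\]
Each factor in parentheses lies in $GL(V)^W$ and tends to $1$. For the first two, $g-1=O(e^{-2\pi y})$, while $t^{\pm P}$ has polynomial growth in $y$. The third is $1+O(1/y)$. By Lemmas \ref{opp} and \ref{bigr}(b),
\[
Y(F,K_s)=Y_1+\epsilon(s),\qquad P(F,K_s)=P_1+\epsilon'(s),
\]
where $\epsilon(s)$ and $\epsilon'(s)$ tend to $0$ and preserve $F$.

An endomorphism which preserves $F$ is a sum of eigenvectors of $\ad P$ with eigenvalues $j\ge0$, and $t^{-P}$ multiplies these by $t^{-j}$. So $t^{-P}.\epsilon(s)$ and $t^{-P}.\epsilon'(s)$ still tend to $0$. By Lemma \ref{X}, $t^{-P}.Y_1=Y_1$ and $t^{-P}.P_1=P-t^{-1}X$. Since $g\to1$, the theorem follows from \eqref{rescale}.
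\end{proof}

\section{Convergent Gradings}

The following converse completes the proof of Theorem \ref{I}.

\begin{theorem}
If $Y_\infty=\lim_{s\to0}Y(s)$ exists, then $\V$ is admissible.
\end{theorem}

\begin{proof}
\emph{Step 1: the bigrading converges.} A grading $Y$ of $W$ identifies $\Gr^W_k$ with its $k$-eigenspace. The resulting isomorphism $\sigma_Y:\Gr^W\to V$ depends continuously on $Y$. Since $P(s)$ commutes with $Y(s)$,
\[
P(s)=\sigma_{Y(s)}\circ\Gr^W(P(s))\circ\sigma_{Y(s)}^{-1}.
\]
Each $\Gr^W_k\V$ is admissible by Theorem \ref{known}(a), so the middle factor converges by Theorem \ref{direct}. Hence $P_\infty=\lim P(s)$ exists. It preserves $W$, and on $\Gr^W_k$ it induces the operator $P$ attached in \S3 to $\Gr^W_k\V$.

The projections onto the $I^{p,q}(s)$ are fixed polynomials in $P(s)$ and $Y(s)$. So $I^{p,q}(s)$ converges to a bigrading $L^{p,q}$ of $V$, with $P_\infty=p$ and $Y_\infty=p+q$ on $L^{p,q}$. Consequently (1) holds, with $F^p_\infty=\bigoplus_{a\ge p}L^{a,b}$, and Lemma \ref{local} applies.

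\emph{Step 2: $[P_\infty,N]=-N$.} Put $t=-2iy$, so that $e^{-zN}.\overline{F(z)}=e^{tN}\bar g.\bar F_\infty$. By Lemma \ref{bigr} and equivariance,
\[
I^{p,q}(s)\oplus\bigoplus_{a<p}I^{a,b}(s)
=A^{p,q}(e^{tN}\bar g.\bar F_\infty)
=(e^{tN}\bar g\,e^{-tN})\,e^{tN}.A^{p,q}(\bar F_\infty).
\]
The factor $e^{tN}\bar g\,e^{-tN}$ tends to $1$, because $\bar g-1=O(e^{-2\pi y})$ and $N$ is nilpotent. Therefore
\[
B^{p,q}:=L^{p,q}\oplus\bigoplus_{a<p}L^{a,b}=\lim_{y\to\infty}e^{-2iyN}.A^{p,q}(\bar F_\infty).
\]
Replacing $y$ by $y+c$ shows that $B^{p,q}$ is stable under $e^{-2icN}$ for every real $c$, and hence under $N$. Since also $NF_\infty^p\subseteq F_\infty^{p-1}$,
\[
NL^{p,q}\subseteq B^{p,q}\cap F_\infty^{p-1}=L^{p,q}\oplus\bigoplus_bL^{p-1,b}.
\]
The component $L^{p,q}\to L^{p,q}$ of $N$ can be computed on $\Gr^W_{p+q}$. There $[P,N]=-N$, so this component is zero. Thus $[P_\infty,N]=-N$ on $V$.

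\emph{Step 3: the relative weight filtration.} Put $T=P_\infty+\bar P_\infty$. As $W$ and $N$ are real, $T$ preserves $W$ and $[T,N]=-2N$. On $\Gr^W_k$, the operators $P_\infty$ and $\bar P_\infty$ preserve $M$, and they act as $p$ and $q$ respectively on the Hodge component of type $(p,q)$ of $\Gr^M_{p+q}$. So $T$ induces a grading of $M$ on each $\Gr^W_k$. In particular, its eigenvalues are integers.

Let $\rW_m$ be the sum of the generalized eigenspaces of $T$ with eigenvalues at most $m$. Then $N(\rW_m)\subseteq\rW_{m-2}$. Generalized eigenspaces are compatible with passage to $T$-stable subquotients, so $\rW$ induces $M$ on $\Gr^W_k$. This is (2).
\end{proof}

\section{Monodromy and Split Variations}

Let $\V$ be admissible, and keep the notation of \S3, so that $Y_\infty=Y_1$. Put
\[
\rY=Y_{(F,\rW)}=P+Q,\qquad H=\rY-Y_\infty .
\]
By Lemma \ref{X}, $H$ commutes with $P$ and $Y_\infty$, and $[H,X]=2X$.

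\begin{lemma}\label{comm}
$[X,N]=H$.
\end{lemma}

\begin{proof}
Let $Z=Q+N-Q_1$; it maps $F^p$ into $F^{p-1}$. The operator $Q+N=e^N.Q$ preserves $K$ and $W$, hence $\Psi(K)$. Moreover $Q+N-q$ maps $K^q\cap W_{p+q}$ into $K^{q+1}\cap W_{p+q}\subseteq\Psi_{p-1}(K)$. So it maps $A^{p,q}(K)$ into $\Psi_{p-1}(K)$, and
\[
ZI_1^{p,q}\subseteq F^{p-1}\cap\Psi_{p-1}(K)=\bigoplus_bI_1^{p-1,b}.
\]
Thus $[P_1,Z]=-Z$. Substituting $P_1=P-X$ and $Z=H+N-X$ gives
\[
-N+X-[X,N]=-H-N+X. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{III}]
The operators $X$, $H$ and $\rY$ commute with $Y_\infty$. Decomposing $[X,N]=H$ and $[\rY,N]=-2N$ under $\ad Y_\infty$, we obtain
\[
[X,N_0]=H,\qquad [X,N_{-k}]=0\ \ (k\ge1),\qquad [H,N_{-k}]=(k-2)N_{-k}\ \ (k\ge0).
\]
So $(N_0,H,X)$ is an $sl_2$-triple. It commutes with $Y_\infty$ and induces $\rho_k$ on $\Gr^W_k$, hence it equals $(\rho(n_-),\rho(h),\rho(n_+))$. Finally $N_{-1}=0$, since a finite-dimensional representation has no highest weight vector of weight $-1$.
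\end{proof}

\begin{proof}[Proof of Theorem \ref{II}]
By Theorem \ref{I}, each side of the equivalence implies that $\V$ is admissible and that $Y_\infty$ exists. Now $\V$ is split if and only if $\rY$ is real, and (b) says that $\Gr^W(\rY)$ is real.

If (a) and (b) hold, then $\rY-\overline{\rY}$ commutes with $Y_\infty$ and induces zero on $\Gr^W$. So it vanishes, and $\V$ is split.

Conversely, let $\rY$ be real. Then (b) holds and every $\rho_k$ is real, so $D=\bar X-X$ induces zero on $\Gr^W$. Lemma \ref{comm} says that $Y_\infty=\rY-[X,N]$, whence $\bar Y_\infty=Y_\infty-[D,N]$. It suffices to show that $D=0$. Conjugating $[Y_\infty,X]=0$ gives
\[
0=[\bar Y_\infty,\bar X]=[Y_\infty,D]-[X,[N,D]]-[D,[N,D]].
\]
If $D\ne0$, let $D_{-k}$ be its nonzero component under $\ad Y_\infty$ with the least $k$; then $k\ge1$. In degree $-k$ the last equation reads
\[
[X,[N_0,D_{-k}]]=-kD_{-k}.
\]
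This is impossible, because $n_+n_-$ has nonnegative eigenvalues in every finite-dimensional representation of $sl_2(\C)$.
\end{proof}

\begin{remark}
Deligne showed that exactly one grading of $W$ commutes with $\rY$ and has the highest weight property of Theorem \ref{III}, and that it is real when $\rY$ is; see \cite[Appendix]{KP}. We have not used this result. Combined with Theorem \ref{III}, it identifies $Y_\infty$ with Deligne's grading $Y(N,\rY)$ for every admissible variation. If the graded variation is constant, then $\rho$ is trivial and $H=0$, so $\rW=W$, $N=N_{-2}$ and $Y_\infty=Y_{(F_\infty,W)}$, as in \cite[\S3]{KP}.
\end{remark}

\end{document}
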